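# Simultaneous Lowering Operators for Arbitrary Newton Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence of scalars $a_0,a_1,\ldots$ determines the Newton basis $\tau_i=(x-a_0)\cdots(x-a_{i-1})$. Terwilliger classified the pairs of sequences whose Newton bases have a common nonzero lowering operator, under the hypothesis that corresponding partial sums of the two sequences never agree. We remove this hypothesis. We also allow any set of sequences, of finite or infinite length, over any field. Such a set splits canonically into indecomposable components, and the indecomposable solutions form five families. One family comes from Hahn's operator. Another, which does not occur in the cases treated earlier, consists of arbitrary words in two recurrent sequences. We determine the space of lowering operators in all cases; it can have any dimension. We also find the transition matrices for the indecomposable solutions.

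*2020 Mathematics Subject Classification:* 33D15; 15A21.

## 1 Introduction

The problem studied here comes from the theory of tridiagonal pairs [3], although no knowledge of that theory is needed below. A tridiagonal pair gives two split decompositions of its underlying vector space. Bockting-Conrad [1] constructed an operator that lowers both of them, together with a commuting operator $\Delta$ that carries one to the other.

Terwilliger [6] investigated a polynomial model of this situation. Given scalars $\{a_i\}_{i=0}^{N-1}$ and $\{b_i\}_{i=0}^{N-1}$, put
$$\tau_i=(x-a_0)\cdots(x-a_{i-1}),\qquad \eta_i=(x-b_0)\cdots(x-b_{i-1}).$$
He asked when there is a nonzero linear map $\psi$ with $\psi\tau_i\in\mathbb F\tau_{i-1}$ and $\psi\eta_i\in\mathbb F\eta_{i-1}$ for all $i$. His answer [6, Theorem 12.1] assumes that $\mathbb F$ is algebraically closed and
$$a_0+\cdots+a_{i-1}\ne b_0+\cdots+b_{i-1},\qquad 1\le i\le N. \tag{1.1}$$
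Then $\psi$ is unique up to a scalar, and for $N\ge3$ it exists exactly when the two sequences are shifted, flat, or twins in the sense of Section 4.

Earlier, Vidūnas [7] had solved the case $a_i=\theta_i$, $b_i=\theta_{N-i}$, with $\theta_0,\ldots,\theta_N$ distinct and characteristic not $2$. He found solutions that do not come from Leonard pairs.

Hypothesis (1.1) excludes natural examples, such as long Askey–Wilson grids $\alpha q^i+\alpha^{-1}q^{-i}$ with $q$ a root of unity. Without it, both the uniqueness of $\psi$ and the list of solutions fail (Examples 3.4 and 8.5). We solve the problem with no hypothesis on the sequences, their number, or the field. The main results are Theorems 9.1 and 9.2.

The proof has three new ingredients. First, the problem splits at each degree where the Newton polynomials coincide (Section 3). Second, an operator with nonzero weights that lowers three Newton bases is a multiple of Hahn's operator (Section 6). Third, for indecomposable data a zero weight forces the operator to commute with multiplication by a nonconstant polynomial (Section 7). Sections 4 and 5 reprove Terwilliger's classification in the slightly stronger form that we need; Section 5 follows his method.

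## 2 Definitions and first steps

Throughout, $\mathbb F$ is an arbitrary field, and $N,n$ are positive integers or $\infty$. Indices of sequences and polynomials are always integers. Let $V_n$ be the space of polynomials in $\mathbb F[x]$ of degree at most $n$, with $V_\infty=\mathbb F[x]$. For a sequence $a=\{a_i\}_{i=0}^{n-1}$ in $\mathbb F$, said to have *length* $n$, put
$$\tau^a_i=(x-a_0)\cdots(x-a_{i-1}),\qquad 0\le i\le n.$$
These polynomials form the *Newton basis* of $a$.

**Definition 2.1.** A linear map $\psi$, defined at least on $V_n$, *lowers* $a$ if $\psi1=0$ and there are scalars $\lambda_i$ with
$$\psi\tau^a_i=\lambda_i\tau^a_{i-1},\qquad 1\le i\le n.$$
We call the $\lambda_i$ the *weights* of $\psi$. We call $\psi$ *normalized* if $\lambda_1=1$.

The weight $\lambda_i$ is the coefficient of $x^{i-1}$ in $\psi x^i$, so it does not depend on $a$.

By *data* we mean a nonempty set $\mathcal S$ of sequences of length $N$. Its *lowering space* $\mathcal L$ consists of the $\psi\in\operatorname{End}(V_N)$ that lower every member of $\mathcal S$.

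**Problem 2.2.** Determine $\mathcal L$ for all data $\mathcal S$. In particular, decide when $\mathcal L\neq0$.

For two sequences subject to (1.1), this is the problem solved in [6].

When two sequences $a,b$ of length $n$ are under discussion, we write $\tau_i=\tau_i^a$ and $\eta_i=\tau_i^b$. We define $s_i$ and $c_{ij}$ by
$$s_i=\sum_{h=0}^{i-1}(a_h-b_h),\qquad \eta_j=\sum_{i=0}^jc_{ij}\tau_i .$$
Comparing leading coefficients and evaluating at $a_0$, we get
$$c_{ii}=1,\qquad c_{i-1,i}=s_i,\qquad c_{0j}=\eta_j(a_0). \tag{2.1}$$
From $\eta_{j+1}=(x-b_j)\eta_j$ we get
$$c_{i,j+1}=c_{i-1,j}+(a_i-b_j)c_{ij},\qquad 1\le i\le j<n. \tag{2.2}$$

**Lemma 2.3.** *Suppose $\psi$ lowers $a$. Then $\psi$ lowers $b$ if and only if*
$$\lambda_ic_{ij}=\lambda_jc_{i-1,j-1},\qquad 1\le i\le j\le n. \tag{2.3}$$

*Proof.* The two sides are the coefficients of $\tau_{i-1}$ in $\psi\eta_j$ and $\lambda_j\eta_{j-1}$. ∎

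**Lemma 2.4.** *Suppose $\psi$ is normalized, lowers $a$ and $b$, and has $\lambda_i\ne0$ for $1\le i<n$. Then $s_i=\lambda_i(a_0-b_0)$ for $1\le i\le n$. In particular, $a_0=b_0$ implies $a=b$.*

*Proof.* For $j=i+1$, equation (2.3) reads $\lambda_is_{i+1}=\lambda_{i+1}s_i$. Now use induction on $i$. ∎

## 3 Decomposing the data

We first reduce Problem 2.2 to data for which $\dim\mathcal L\le1$.

**Definition 3.1.** An integer $k$ with $0\le k\le N$ is a *cut* of $\mathcal S$ if $\tau^a_k$ is the same for all $a\in\mathcal S$. This means that the first $k$ terms of the sequences agree up to order. The data is *indecomposable* if it has no cut $k$ with $0<k<N$.

Let $k<N$ be a cut. Let $l$ be the next cut, or $l=N$ if there is none. The sequences $\{a_{k+i}\}_{i=0}^{l-k-1}$, $a\in\mathcal S$, form the *component* of $\mathcal S$ on $[k,l)$. It is indecomposable data of length $l-k$.

**Lemma 3.2.** *If $\mathcal S$ is indecomposable, then every nonzero $\psi\in\mathcal L$ has $\lambda_1\ne0$. Hence $\mathcal L$ is either zero or spanned by a unique normalized element.*

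*Proof.* Let $\lambda_{k+1}$ be the first nonzero weight, and let $a,b\in\mathcal S$. By (2.3) with $j=k+1$, we have $c_{i-1,k}=0$ for $1\le i\le k$. Thus $\eta_k=\tau_k$. So $k$ is a cut, and since $k<N$ we get $k=0$. ∎

**Proposition 3.3.** *Scalars $\{\lambda_i\}_{i=1}^N$ are the weights of an element of $\mathcal L$ if and only if both of the following hold:*

(i) *for each component, say on $[k,l)$, the scalars $\{\lambda_{k+i}\}_{i=1}^{l-k}$ are the weights of an element of its lowering space;*

(ii) *$\lambda_k=0$ for each cut $k$ such that $0<k<N$ and $k+1$ is not a cut.*

*Proof.* Let $k$ be a cut and $a,b\in\mathcal S$. For $j\ge k$ we have $\eta_j=\tau_k\cdot(x-b_k)\cdots(x-b_{j-1})$. Expand the last product in the Newton basis of $a_k,a_{k+1},\ldots$. This shows that $c_{ij}=0$ for $i<k\le j$. It also shows that, for $k\le i\le j$, the scalar $c_{ij}$ is the $(i-k,j-k)$ coefficient for the two sequences with their first $k$ terms removed. Hence the equations (2.3) with $k<i\le j\le l$ are exactly those of the component on $[k,l)$.

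Every other equation (2.3) has $i\le k<j$ for some cut $k$. Here $c_{i-1,j-1}=0$, and $c_{ij}=0$ unless $i=k$. So the remaining conditions are $\lambda_kc_{kj}=0$ for all $j>k$ and all $a,b\in\mathcal S$. If $k+1$ is a cut, all these $c_{kj}$ vanish. Otherwise $c_{k,k+1}=a_k-b_k\ne0$ for some $a,b$, and the conditions amount to $\lambda_k=0$. ∎

**Example 3.4.** Let $N=2r$, $a=(0,1,0,1,\ldots)$ and $b=(1,0,1,0,\ldots)$. There are $r$ components, each lowered by the map with weights $1,0$. So $\dim\mathcal L=r$.

## 4 First examples

In this section and the next, $a,b$ are sequences of length $n\ge3$. We call the pair $a,b$ *standard* if the map that lowers $a$ with weights $s_i$ also lowers $b$. This property is symmetric in $a,b$, and it is preserved when one constant is added to all terms.

The three kinds of pairs below are those of [6]; the recurrences (4.1) come from [5]. Given $\beta,\gamma\in\mathbb F$, put
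$$Q(y,z)=y^2-\beta yz+z^2-\gamma(y+z).$$

**Definition 4.1.** The sequences $a,b$ are called

(i) *shifted* if, after possibly interchanging them, $b_i=a_{i-1}$ for $1\le i<n$;

(ii) *flat* if there is $\theta\in\mathbb F$ with $a_i=b_i=\theta$ for $1\le i\le n-2$ and, when $n$ is finite, $(a_0-\theta)(a_{n-1}-\theta)=(b_0-\theta)(b_{n-1}-\theta)$;

(iii) *twins* if there are $\beta,\gamma,\varrho\in\mathbb F$ such that both $z=a$ and $z=b$ satisfy
$$z_{i-1}-\beta z_i+z_{i+1}=\gamma,\qquad Q(z_{i-1},z_i)=\varrho \tag{4.1}$$
whenever the terms are defined.

We have the identity
$$Q(z_{i-1},z_i)-Q(z_i,z_{i+1})=(z_{i-1}-z_{i+1})(z_{i-1}-\beta z_i+z_{i+1}-\gamma).$$
So two solutions of the linear recurrence in (4.1) are twins as soon as $Q(a_0,a_1)=Q(b_0,b_1)$. In particular, twins extend to solutions of (4.1) indexed by $\mathbb Z$.

**Proposition 4.2.** *If $a,b$ are shifted, flat, or twins, then the pair is standard.*

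*Proof.* Let $\psi$ lower $a$ with weights $s_i$.

*Shifted.* Here $s_i=a_{i-1}-b_0$ and $\eta_i=(x-b_0)\tau_{i-1}$ for $i\ge1$. Hence $\eta_i=(I+\psi)\tau_i$ for all $i$, and so $\psi\eta_i=s_i\eta_{i-1}$.

*Flat.* We may take $\theta=0$. For $1\le i<n$ we have $s_i=s_1$, $\tau_i=x^i-a_0x^{i-1}$ and $\eta_i=x^i-b_0x^{i-1}$. Thus $\psi x^i=s_1x^{i-1}$ and $\psi\eta_i=s_i\eta_{i-1}$ for these $i$. If $n$ is finite, then $\eta_n=\tau_n+s_nx^{n-1}$, so
$$\psi\eta_n=s_n(\tau_{n-1}+s_1x^{n-2})=s_n\eta_{n-1}.$$

*Twins.* Extend the sequences to $\mathbb Z$, so that $\psi$ is defined on $\mathbb F[x]$. Let $A$ be multiplication by $x$. Guided by a relation in [6, Section 13], we consider
$$X=A^2\psi-\beta A\psi A+\psi A^2-\gamma(A\psi+\psi A)-\varrho\psi.$$
Using $A\tau_i=\tau_{i+1}+a_i\tau_i$ and (4.1), we find $X\tau_i=\kappa_i\tau_{i+1}+t_i\tau_i$ for $i\geq 0$, where
$$\kappa_i=s_i-\beta s_{i+1}+s_{i+2},\qquad t_i=s_{i+1}(a_i-a_{i-1})+s_i(a_i-a_{i+1}).$$
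There is no term in $\tau_{i-1}$, because its coefficient is $s_i(Q(a_{i-1},a_i)-\varrho)=0$.

The linear recurrence shows that $\kappa_i$ is a constant $\kappa$, and that $t_{i+1}-t_i=\kappa(a_{i+1}-a_i)$. So $t_i=\kappa a_i+\kappa'$ for a constant $\kappa'$, and $X\tau_i=(\kappa x+\kappa')\tau_i$. Thus $X$ is multiplication by the polynomial $X1$.

Let $\psi'$ lower $b$ with weights $s_i$, and form $X'$ from $\psi'$ in the same way. The same computation shows that $X'$ is multiplication by $X'1$. By (2.1), the equations (2.3) with $\lambda_i=s_i$ hold for $j\le2$. So $\psi=\psi'$ on $V_2$, whence $X1=X'1$ and $X=X'$. The definition of $X$ expresses $\psi x^{i+2}$ in terms of $Xx^i$, $\psi x^{i+1}$ and $\psi x^i$. By induction, $\psi=\psi'$. ∎

## 5 Standard pairs

We now prove a converse, adapting [6, Propositions 7.3 and 11.6, Theorem 12.1]. It will be important that $s_n$ is allowed to vanish.

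**Lemma 5.1.** *Let $a,b$ be standard, with $s_i\ne0$ for $1\le i<n$. If $1\le r<j<n$ and $\eta_r(a_0)\ne0$, then*
$$E(r,j):\qquad (a_0-b_r)(s_{j+1}-s_{j-r})=s_{r+1}(a_{j-r}-b_j).$$

*Proof.* By (2.1), (2.3) and induction on $i$,
$$c_{i,i+h}=\eta_h(a_0)\,\frac{s_{i+1}\cdots s_{i+h}}{s_1\cdots s_h},\qquad i+h<n.$$
Put $i=j-r$. Combining $s_ic_{i,j+1}=s_{j+1}c_{i-1,j}$ with (2.2) gives
$$(s_{j+1}-s_i)c_{i-1,j}=s_i(a_i-b_j)c_{ij}.$$
Substitute the values of $c_{i-1,j}$ and $c_{ij}$, and cancel the common nonzero factor. ∎

Since $\eta_1(a_0)=s_1\ne0$, the equation $E(1,j)$ is always available. It can be rewritten as
$$(a_0-b_1)(a_j-b_{j-1})=(b_0-a_1)(b_j-a_{j-1}),\qquad 2\le j<n. \tag{5.1}$$

**Proposition 5.2.** *Let $a,b$ be standard, with $s_i\ne0$ for $1\le i<n$. Then $a,b$ are shifted, flat, or twins.*

*Proof.* If $a_0=b_1$, then $a_1-b_0=s_2\ne0$, and (5.1) shows that $a,b$ are shifted. The case $b_0=a_1$ is symmetric.

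Now assume $a_0\ne b_1$ and $b_0\ne a_1$. Then $\eta_2(a_0)\neq0$, so both $E(1,j)$ and $E(2,j)$ hold for $3\le j<n$. View them as linear equations in $a_j-b_j$ and $b_j$, with the earlier terms given. Their determinant is
$$\begin{aligned}(a_0-b_1)s_3-(a_0-b_2)s_2&=(a_0-b_1)s_1+(a_1-a_0)s_2\\&=(a_1-b_0)(a_1-b_1),\end{aligned} \tag{5.2}$$
where the first equality uses $E(1,2)$.

**Case $a_1\ne b_1$.** There are unique $\beta,\gamma$ with $a_0-\beta a_1+a_2=\gamma=b_0-\beta b_1+b_2$. Eliminating $a_2,b_2$ from (5.1) at $j=2$ gives $Q(a_0,a_1)=Q(b_0,b_1)$. So there are twins $a',b'$ of length $n$ with the same first three terms as $a,b$.

Suppose that $a',b'$ agree with $a,b$ at all indices below $j$, where $3\le j<n$. Their first $j+1$ terms form a standard pair by Proposition 4.2, with the same $s_1,\ldots,s_j$. So they also satisfy $E(1,j)$ and $E(2,j)$. As (5.2) is nonzero, $a'_j=a_j$ and $b_j'=b_j$. By induction, $a,b$ are twins.

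**Case $a_1=b_1$.** We may assume $a_1=b_1=0$, so that $a_0b_0\ne0$. Suppose that $2\le j<n$ and $a_i=b_i=0$ for $1\le i<j$. Then (5.1) gives $a_0a_j=b_0b_j$. If $j=n-1$, the pair is flat.

Otherwise $n\ge4$, so $s_3\ne0$. The equations $E(1,j+1)$ and $E(2,j+1)$ read
$$a_0(s_{j+2}-s_1)=s_1(a_j-b_{j+1}),\qquad (a_0-b_2)(s_{j+2}-s_1)=-s_3b_{j+1}.$$
By (5.2), $a_0s_3=(a_0-b_2)s_1$. Multiply the first equation by $s_3$, the second by $s_1$, and subtract. This gives $s_1s_3a_j=0$, so $a_j=b_j=0$. By induction, the pair is flat. ∎

## 6 Hahn's operator

We next consider operators that lower many Newton bases. For $f\in\mathbb F[x]$, let $f[x,y]$ be the polynomial $(f(x)-f(y))/(x-y)$. For $q,\omega\in\mathbb F$, the *Hahn operator* [2] is
$$D=D_{q,\omega},\qquad Df=f[x,qx+\omega].$$
We allow all $q,\omega$. For instance, $D_{1,0}$ is the derivative. The definition gives
$$D(fg)=f\,Dg+g(qx+\omega)\,Df. \tag{6.1}$$
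Write $[i]_q=1+q+\cdots+q^{i-1}$.

**Lemma 6.1.** *The operator $D$ lowers a sequence $a$ of length $n$ if and only if*
$$[i]_q\,(a_i-qa_{i-1}-\omega)=0,\qquad 1\le i<n. \tag{6.2}$$
*Its weights are $[i]_q$.*

*Proof.* We have $D1=0$ and $D\tau_1=1$. If $D\tau_i=[i]_q\tau_{i-1}$, then (6.1) gives
$$D\tau_{i+1}=\tau_i+[i]_q(qx+\omega-a_i)\tau_{i-1}=[i+1]_q\tau_i-[i]_q(a_i-qa_{i-1}-\omega)\tau_{i-1}.$$
The lemma follows by induction. ∎

Note that (6.2) leaves $a_i$ free whenever $[i]_q=0$.

**Proposition 6.2.** *Let $n\ge2$. Let $\psi\in\operatorname{End}(V_n)$ lower some sequence of length $n$, with $\lambda_1=1$ and $\lambda_i\ne0$ for $1\le i<n$. Then $\psi$ agrees on $V_2$ with a unique Hahn operator $D$. If $\psi$ lowers three distinct sequences of length $n$, then $\psi=D$ on $V_n$.*

*Proof.* For the first assertion, define $q,\omega$ by $\psi x^2=(1+q)x+\omega$.

Now let $\mathcal T$ be a set of three sequences lowered by $\psi$. Their initial terms are distinct by Lemma 2.4. Suppose that $\psi=D$ on $V_j$, where $2\le j<n$. Then $\lambda_i=[i]_q\ne0$ for $1\le i\le j$. Put
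$$\mu=\lambda_{j+1}-[j+1]_q,\qquad \varepsilon_a=a_j-qa_{j-1}-\omega\quad(a\in\mathcal T).$$
For $a,b\in\mathcal T$, Lemma 2.4 gives
$$a_j-b_j=(\lambda_{j+1}-[j]_q)(a_0-b_0),\qquad a_{j-1}-b_{j-1}=q^{j-1}(a_0-b_0).$$
Hence $\varepsilon_a-\varepsilon_b=\mu(a_0-b_0)$. So $\varepsilon_a=\mu a_0+\nu$, with $\nu$ independent of $a$.

Let $a\ne b$. By Lemma 2.4 the pair $a,b$ satisfies the hypotheses of Lemma 5.1, so (5.1) holds. Truncate $a,b$ to length $j+1$, and replace $a_j,b_j$ by $a_j-\varepsilon_a$, $b_j-\varepsilon_b$. The new sequences are lowered by $D$, so they satisfy (5.1) for the same reason. Subtracting the two equations, we get
$$(a_0-b_1)\varepsilon_a=(b_0-a_1)\varepsilon_b.$$
Substitute $a_1=qa_0+\omega$ and $b_1=qb_0+\omega$, and divide by $a_0-b_0$:
$$\mu(a_0+b_0-\omega)+(1+q)\nu=0.$$
For fixed $a$ this holds for two values of $b_0$, so $\mu=0$. Since $1+q=\lambda_2\ne0$, also $\nu=0$. Thus $\varepsilon_a=0$ and $\psi\tau^a_{j+1}=[j+1]_q\tau_j^a=D\tau^a_{j+1}$. So $\psi=D$ on $V_{j+1}$, and the result follows by induction. ∎

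## 7 Passing a zero weight

In this section $m\ge2$ is an integer, and $\phi\in\operatorname{End}(V_m)$ is a normalized map that lowers a sequence $u$ of length $m$. We assume that its weights satisfy
$$\lambda_1\cdots\lambda_{m-1}\ne0,\qquad\lambda_m=0.$$
Put $P=\tau^u_m$. The kernel of $\phi$ is spanned by $1$ and $P$. So every sequence $w$ of length $m$ lowered by $\phi$ satisfies
$$\tau^w_m=P-P(w_0). \tag{7.1}$$

**Definition 7.1.** Each polynomial is uniquely a finite sum $\sum_kP^kf_k$ with $f_k\in V_{m-1}$. The *periodic extension* of $\phi$ is the map
$$\widetilde\phi:\ \sum_kP^kf_k\longmapsto\sum_kP^k\,\phi f_k .$$
The *blocks* of a sequence $a$ are $a^{(k)}=(a_{km},\ldots,a_{km+m-1})$ for $k=0,1,\ldots$. The last block of a finite sequence may have length less than $m$.

The map $\widetilde\phi$ agrees with $\phi$ on $V_m$, decreases degrees, and commutes with multiplication by $P$.

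**Lemma 7.2.** *The map $\widetilde\phi$ lowers $a$ if and only if $\phi$ lowers every block of $a$. In this case the weights of $\widetilde\phi$ have period $m$, and*
$$\tau^a_{km}=\prod_{h=0}^{k-1}\bigl(P-P(a_{hm})\bigr) \tag{7.2}$$
*whenever $km$ is at most the length of $a$.*

*Proof.* Suppose that the first $k$ blocks have length $m$ and are lowered by $\phi$. Then (7.2) holds by (7.1). Hence, for $j$ at most the length of $a^{(k)}$,
$$\tau^a_{km+j}=\tau^a_{km}\,\tau_j^{a^{(k)}},\qquad \widetilde\phi\,\tau^a_{km+j}=\tau^a_{km}\;\phi\tau_j^{a^{(k)}}.$$
All assertions follow by induction on $k$. ∎

The next result is the main step in removing (1.1).

**Proposition 7.3.** *Let $\mathcal S$ be indecomposable with $N>m$. If $\psi\in\mathcal L$ agrees with $\phi$ on $V_m$, then $\psi=\widetilde\phi$ on $V_N$.*

*Proof.* Suppose that $\psi=\widetilde\phi$ on $V_{j-1}$, where $m<j\le N$. Define $k$ by $km<j\le(k+1)m$, and put $g=(\psi-\widetilde\phi)x^j\in V_{j-1}$. We must show that $g=0$.

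Let $a\in\mathcal S$. The map $\widetilde\phi$ lowers the first $km$ terms of $a$. By Lemma 7.2, $\tau^a_{km}=f_a(P)$ for a monic polynomial $f_a$ of degree $k$. Since $\tau_j^a-x^j\in V_{j-1}$,
$$g=\lambda_j\tau^a_{j-1}-\widetilde\phi\,\tau^a_j,$$
where $\lambda_j$ is the weight of $\psi$. Both $\tau^a_{j-1}$ and $\tau^a_j$ are divisible by $f_a(P)$, and $\widetilde\phi$ commutes with multiplication by $f_a(P)$. So $f_a(P)$ divides $g$.

Since $0<km<N$, the integer $km$ is not a cut. Thus $f_a\ne f_b$ for some $a,b\in\mathcal S$, and $f=\operatorname{lcm}(f_a,f_b)$ has degree at least $k+1$. A Bézout identity for $f_a,f_b$ remains true after substituting $P$, so $\operatorname{lcm}(f_a(P),f_b(P))=f(P)$. This polynomial divides $g$ and has degree at least $(k+1)m\ge j$. Therefore $g=0$. ∎

## 8 Words in cyclic twins

We now apply Section 7 to twins. In this section $s_i$ refers to the pair $u,v$.

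**Definition 8.1.** Twins $u,v$ of finite length $m\ge3$ are *cyclic* if they have no common term (that is, $u_i\neq v_j$ for all $i,j$), and
$$s_1\cdots s_{m-1}\ne0,\qquad s_m=0.$$

**Lemma 8.2.** *Twins $u,v$ of finite length $m\ge3$ with no common term are cyclic if and only if one of the following holds:*

(i) *$\beta=q+q^{-1}$, where $q$ is a primitive $m$th root of unity in the algebraic closure of $\mathbb F$;*

(ii) *$\beta=2$ and $m=\operatorname{char}\mathbb F$;*

(iii) *$\beta=-2$, $m=2\operatorname{char}\mathbb F$, and $u_0+u_1\ne v_0+v_1$.*

*Proof.* Write $\beta=q+q^{-1}$ in the algebraic closure. Put $d_i=u_i-v_i\ne0$ and $e_i=d_i+d_{i+1}$. Both $z=d$ and $z=e$ satisfy $z_{i-1}+z_{i+1}=\beta z_i$, and hence $z_{h-r}+z_{h+r}=(q^r+q^{-r})z_h$. Pair the terms of $s_{2h+1}=d_0+\cdots+d_{2h}$ and of $s_{2h}=e_0+e_2+\cdots+e_{2h-2}$ symmetrically. This gives
$$s_{2h+1}=q^{-h}[2h+1]_q\,d_h,\qquad s_{2h}=q^{1-h}[h]_{q^2}\,e_{h-1}.$$

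Suppose $\beta\ne-2$. We have $Q(y,z)=(y+z)^2-(\beta+2)yz-\gamma(y+z)$. If $e_{h-1}=0$, then $u_{h-1},u_h$ have the same sum, and therefore the same product, as $v_{h-1},v_h$. This gives a common term, so $e_{h-1}\ne0$. Also $[2h]_q=(1+q)[h]_{q^2}$ and $q\ne-1$. Thus for $1\le i\le m$ we have $s_i=0$ exactly when $[i]_q=0$. This yields (i) if $q\ne1$ and (ii) if $q=1$.

Suppose $\beta=-2$. Then $q=-1$ and $e_{i+1}=-e_i$. So $s_{2h+1}=\pm d_h\ne0$ and $s_{2h}=hs_2$. This yields (iii). ∎

The same periodic recurrences appear in Lee's work on circular Hessenberg pairs [4]. Over $\mathbb C$, examples of type (i) for every $m\ge3$ are
$$u_i=\alpha q^i+\alpha^{-1}q^{-i},\qquad v_i=\delta q^i+\delta^{-1}q^{-i},\qquad \alpha^m+\alpha^{-m}\ne\delta^m+\delta^{-m}.$$

**Definition 8.3.** Let $u,v$ be cyclic twins of length $m$. A sequence is a *word in $u,v$* if

(i) each block of length at least $3$ is an initial segment of $u$ or of $v$;

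(ii) a final block $(y,z)$ of length $2$, if present, satisfies
$$(u_0-v_0)(z-v_1)=(u_1-v_1)(y-v_0). \tag{8.1}$$

A final block of length $1$ is unrestricted. In particular, an infinite word is an arbitrary concatenation of copies of $u$ and $v$.

By Proposition 4.2, cyclic twins are lowered by a normalized $\phi\in\operatorname{End}(V_m)$ with weights $s_i/s_1$. This map satisfies the assumptions of Section 7.

**Proposition 8.4.** *The map $\widetilde\phi$ lowers every word in $u,v$. If $\phi$ is not the restriction of a Hahn operator, then $\widetilde\phi$ lowers no other sequence.*

*Proof.* By Lemma 7.2 it suffices to consider one block. Every sequence of length $1$ is lowered by $\phi$. On $V_2$ we have $\phi=D_{q,\omega}$, with $1+q=\lambda_2\ne0$. So the sequences of length $2$ lowered by $\phi$ form the line $z=qy+\omega$. This line contains $(u_0,u_1)$ and $(v_0,v_1)$, so it is given by (8.1). The first assertion follows.

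Suppose that $\phi$ lowers a sequence of length $r$, $3\le r\le m$, that is not an initial segment of $u$ or $v$. By Proposition 6.2, $\phi=D_{q,\omega}$ on $V_r$. So both $z=u$ and $z=v$ satisfy $z_i=qz_{i-1}+\omega$ for $i=1,2$. Since $u_1\ne v_1$, we have $q\ne0$ and
$$z_0-(q+q^{-1})z_1+z_2=(1-q^{-1})\omega .$$
Again because $u_1\ne v_1$, this forces $\beta=q+q^{-1}$ and $\gamma=(1-q^{-1})\omega$. The linear recurrence (4.1) now reads
$$z_{i+1}-qz_i-\omega=q^{-1}(z_i-qz_{i-1}-\omega).$$
Hence $u,v$ satisfy (6.2) and are lowered by $D_{q,\omega}$. The data $\{u,v\}$ is indecomposable, so $\phi=D_{q,\omega}$ on $V_m$ by Lemma 3.2. ∎

**Example 8.5.** Over $\mathbb Q$, the sequences $u=(1,5,6)$ and $v=(2,3,7)$ are cyclic twins with $(\beta,\gamma,\varrho)=(-1,12,-41)$. Here $P=(x-1)(x-5)(x-6)$ and $\tau_3^v=P-12$. The periodic extension is
$$f_0(P)+xf_1(P)+x^2f_2(P)\longmapsto f_1(P)+(7-x)f_2(P),$$
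with weights $1,-1,0,1,-1,0,\ldots$. It lowers all of the uncountably many infinite words in $u,v$.

For instance, take $a=(1,5,6,1,5,6)$ and $b=(2,3,7,1,5,6)$. This pair is indecomposable, and it is neither shifted nor flat. The sequences are not twins, since that would force $b_3=2$. Nor are they both lowered by a Hahn operator, since that would force $(q,\omega)=(-2,7)$ and $a_2=-3$.

## 9 The classification

We can now solve Problem 2.2. For $N=1$ the space $\mathcal L$ always has dimension $1$.

**Theorem 9.1.** *Let $\mathbb F$ be any field, let $2\le N\le\infty$, and let $\mathcal S$ be indecomposable data of length $N$. Then $\mathcal L\ne0$ if and only if at least one of the following holds:*

(i) *$N\ge3$ and $\mathcal S$ is a shifted pair;*

(ii) *$N\ge3$ and $\mathcal S$ is a flat pair;*

(iii) *$N\ge3$ and $\mathcal S$ is a pair of twins;*

(iv) *there are $q,\omega\in\mathbb F$ such that $[i]_q(a_i-qa_{i-1}-\omega)=0$ for all $a\in\mathcal S$ and $1\le i<N$;*

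(v) *there are cyclic twins $u,v$ of length $m<N$ such that every member of $\mathcal S$ is a word in $u,v$.*

*In this case $\mathcal L$ has dimension $1$. It is spanned by the map with weights $s_i$ in* (i)–(iii), *by the restriction of $D_{q,\omega}$ in* (iv), *and by the restriction of $\widetilde\phi$ in* (v).

*Proof.* Since $1$ is not a cut, the members of $\mathcal S$ do not all have the same initial term. In particular $s_1\neq0$ in (i)–(iii). So the listed maps are nonzero. They lie in $\mathcal L$ by Proposition 4.2, Lemma 6.1 and Proposition 8.4, and they span $\mathcal L$ by Lemma 3.2.

Conversely, assume $\mathcal L\ne0$, and let $\psi\in\mathcal L$ be normalized. If $\psi$ is the restriction of a Hahn operator, then (iv) holds by Lemma 6.1. Assume that it is not.

Let $m$ be the least $i<N$ with $\lambda_i=0$, and let $m=N$ if there is no such $i$. Then $m\geq2$. Let $\phi$ be the restriction of $\psi$ to $V_m$. If $m<N$, then $\psi=\widetilde\phi$ on $V_N$ by Proposition 7.3.

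We claim that $\phi$ is not the restriction of a Hahn operator $D$. This is our assumption if $m=N$. If $m<N$ and $\phi=D$ on $V_m$, then $DP=0$. By (6.1), $D$ commutes with multiplication by $P$. So $D=\widetilde\phi=\psi$ on $V_N$, a contradiction.

By the claim and Proposition 6.2, $m\ge3$ and $\phi$ lowers at most two sequences of length $m$. So the members of $\mathcal S$ have exactly two initial segments $u,v$ of length $m$, and $u_0\neq v_0$. By Lemma 2.4 this pair is standard, with $s_i=\lambda_i(u_0-v_0)$ for $1\le i\le m$. By Proposition 5.2, the sequences $u,v$ are shifted, flat, or twins.

**Case $m=N$.** Then $\mathcal S=\{u,v\}$, and one of (i)–(iii) holds.

**Case $m<N$.** Since $m$ is not a cut, $\tau^u_m\ne\tau^v_m$. By (7.1) these polynomials differ by a nonzero constant, so $u,v$ have no common term. Shifted pairs and flat pairs do have a common term. Hence $u,v$ are twins, and they are cyclic by the choice of $m$. Proposition 8.4 now gives (v). ∎

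For arbitrary data, call the component on $[k,l)$ *active* in either of the following cases:

- $l-k\ge2$, and the component satisfies one of (i)–(v) with $N$ replaced by $l-k$;
- $l-k=1$, and either $l=N$ or $l+1$ is a cut.

**Theorem 9.2.** *Let $\mathcal S$ be arbitrary data over any field. Let $K$ be the set of left endpoints of its active components. Then the map*
$$\mathcal L\to\mathbb F^K,\qquad \psi\mapsto(\lambda_{k+1})_{k\in K}$$
*is an isomorphism. In particular, $\mathcal L\neq0$ if and only if some component is active, and $\dim\mathcal L=|K|$ when $K$ is finite.*

*Proof.* We apply Proposition 3.3, whose conditions treat the components separately. Consider the component on $[k,l)$.

Suppose $l-k\ge2$. By Theorem 9.1 and Lemma 3.2, Proposition 3.3(i) allows a one-dimensional space of weights, parametrized by $\lambda_{k+1}$, if the component is active. Otherwise it allows only zero weights. If $l<N$, the Newton polynomials of the component coincide in degree $l-k$ but not in degree $l-k-1$. This already forces $\lambda_l=0$, so Proposition 3.3(ii) adds nothing.

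Suppose $l-k=1$. Then Proposition 3.3(i) leaves $\lambda_l$ free, and Proposition 3.3(ii) forces $\lambda_l=0$ exactly when the component is not active. ∎

**Note 9.3.** A pair satisfying (1.1) is indecomposable. By Lemma 2.4, a normalized element of $\mathcal L$ has no first zero weight, and so its weights are $s_i/s_1$. Thus $\mathcal L\ne0$ exactly when the pair is standard, and Propositions 4.2 and 5.2 recover [6, Theorem 12.1]. Family (v) cannot occur here, since it gives $s_m=0$.

Family (v) is also absent from the setting of [7], which our theorem covers in every characteristic.

**Corollary 9.4.** *Let $3\le N<\infty$, let $\theta_0,\ldots,\theta_N$ be distinct, and put $a_i=\theta_i$, $b_i=\theta_{N-i}$. Then $\{a,b\}$ has $\mathcal L\neq0$ if and only if* (iii) *or* (iv) *of Theorem 9.1 holds.*

*Proof.* The data is indecomposable, since $b_0$ is not a term of $a$. Distinctness excludes (i) and (ii).

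Suppose (v) holds. We may assume that $a$ begins with $u$ and $b$ begins with $v$. These have no common term, so $N\ge2m-1$. Since $a_m\notin\{u_0,v_0\}$, the second block of $a$ has length at most $2$, so $N\le m+2$. Hence $m=3$, $N=5$, and the second block of $a$ is $(v_2,v_1)$. Now (8.1) gives $(u_1-v_1)(v_2-v_0)=0$, a contradiction. ∎

## 10 The transition map $\Delta$

Finally we describe the map $\Delta:\tau_i\mapsto\eta_i$, whose matrix in the basis $\{\tau_i\}$ is $(c_{ij})$. By the proof of Proposition 3.3, this matrix can be read off from the components. So let $\mathcal S$ be indecomposable with $N\ge2$ and $\mathcal L\ne0$, and let $a,b\in\mathcal S$. Let $\psi\in\mathcal L$ be normalized, and define $m$ as in the proof of Theorem 9.1.

For $0\le i\le j\le m$ with $i<m$, put
$$\begin{bmatrix}j\\i\end{bmatrix}_\lambda=\frac{\lambda_j\lambda_{j-1}\cdots\lambda_{j-i+1}}{\lambda_1\lambda_2\cdots\lambda_i}.$$
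In this range, (2.1) and (2.3) give the formula of [6, Proposition 5.2]:
$$c_{ij}=\begin{bmatrix}j\\i\end{bmatrix}_\lambda\eta_{j-i}(a_0). \tag{10.1}$$
If $m=N$, this and $c_{ii}=1$ determine $\Delta$.

Now let $m<N$, let $P$ be as in Section 7, and define scalars $C_{kl}$ by
$$\prod_{h=0}^{l-1}\bigl(y-P(b_{hm})\bigr)=\sum_{k=0}^lC_{kl}\prod_{h=0}^{k-1}\bigl(y-P(a_{hm})\bigr),\qquad lm\le N.$$
The entries of $\Delta$ factor in the manner of Lucas' theorem on binomial coefficients.

**Proposition 10.1.** *For $l\geq0$ and $0\le j<m$ with $lm+j\le N$,*
$$\eta_{lm+j}=\sum_{k=0}^l\sum_{i=0}^jC_{kl}\begin{bmatrix}j\\i\end{bmatrix}_\lambda\ \prod_{h=0}^{j-i-1}(a_{km}-b_{lm+h})\ \tau_{km+i}.$$

*Proof.* By Proposition 7.3 and (7.2), $\eta_{lm}=\sum_kC_{kl}\tau_{km}$. Multiply by $(x-b_{lm})\cdots(x-b_{lm+j-1})$. In the $k$th summand, expand this factor in the Newton basis of $(a_{km},\ldots,a_{km+j-1})$. By Lemma 7.2, $\psi$ lowers both this sequence and $(b_{lm},\ldots,b_{lm+j-1})$. So the coefficients are given by (10.1) applied to these two sequences. ∎

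**Note 10.2.** The maps $\Delta$ and $\psi$ always commute, by (2.3). Under (1.1), $\Delta$ is a power series in $\psi$ [6, Proposition 5.2]. This fails when $m<N$ and $\tau_m\ne\eta_m$, because then $\psi\tau_m=0$ while $\Delta\tau_m\notin\mathbb F\tau_m$.
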